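\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[left=1.25in,right=1.25in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\PGam}{\mathrm{P\Gamma L}}
\newcommand{\sP}{\mathscr P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\bR}{\mathbb R}
\newcommand{\bF}{\mathbb F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{The generating problem for subfactors from linear groups}
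\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jones asked whether the planar algebras of $S_2\times S_{n-2}<S_n$ are generated by their $2$-boxes. We study this question for the finite linear groups. For $n\geq140$, every $q$ and every maximal subgroup $H<\PSL_n(q)$, we prove that the group-subgroup planar algebra is generated by its $2$-boxes if and only if the action on the cosets of $H$ is $2$-closed. The same holds for all $n\geq3$ when $H$ is the stabilizer of an arbitrary nonempty proper subset of projective space. Apart from the actions on points and on hyperplanes, none of these actions has quantum symmetry.
\end{abstract}
\maketitle

\section{Introduction}
A planar algebra encodes the standard invariant of a subfactor \cite{Jon99}, and the program of Bisch and Jones \cite{BJ00} seeks to understand the planar algebras that have small generators. Each transitive permutation group $G\leq\Sym(X)$ has a planar algebra $\sP^G_\bullet$, that of the group-subgroup subfactor of a point stabilizer. Its $2$-boxes are spanned by the \emph{orbitals}, the orbits of $G$ on $X\times X$. Jones asked whether they generate $\sP^G_\bullet$ when $S_n$ acts on pairs, and Ren proved that they do \cite{Ren19}. The general problem is the following.

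\begin{question}\label{q}
For which maximal subgroups $H<G$ is the group-subgroup planar algebra generated by its $2$-boxes?
\end{question}

There is one classical obstruction. The $2$-boxes cannot tell $G$ from its \emph{$2$-closure} $G^{(2)}$, the largest subgroup of $\Sym(X)$ with the same orbitals. So $G$ has to be \emph{$2$-closed}, that is, equal to $G^{(2)}$. By a theorem of Banica \cite{Ban05}, any other obstruction comes from a quantum group.

\begin{definition}
We say that $G\leq\Sym(X)$ has \emph{no quantum symmetry} if every magic unitary that commutes with the adjacency matrices of all orbitals has commuting entries.
\end{definition}

Quantum symmetry does occur for primitive actions of simple groups. It occurs for all $2$-transitive ones, and for the Higman--Sims graph because of Jaeger's spin model \cite{Jae92}. Its absence has mostly been proved one family of graphs at a time. Banica, Bichon and Chenevier treated certain circulant graphs \cite{BBC07}. Schmidt treated the Kneser graphs $KG_{n,2}$, independently of Ren, together with the odd graphs and other distance-transitive graphs \cite{Sch20}. Schmidt and Yamashita studied $3$-transitive graphs \cite{SY25}.

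In this paper we treat all the maximal subgroups of a family of simple groups. Throughout, $n\geq3$, $q$ is any prime power, and $L=\PSL_n(q)$. Points, lines and hyperplanes are those of the projective space of $V=\bF_q^n$, unless another meaning is specified.

\begin{main}
Let $L\leq G\leq\Aut(L)$ act faithfully and transitively on $X$, with point stabilizer $H$. Suppose that this is not the action on points or on hyperplanes, and that one of the following holds.
\begin{enumerate}[\rm(a)]
\item $G$ is primitive, and $H\cap\PGam_n(q)$ is intransitive on points.
\item $G\leq\PGam_n(q)$, and $X$ is the orbit of a set of points, or of an ordered partition of the points.
\item $G\leq\PGam_n(q)$ is primitive, and $n\geq140$.
\end{enumerate}
Then $G$ has no quantum symmetry, and its $2$-boxes generate $\sP^{G^{(2)}}_\bullet$.
\end{main}

The two excluded actions are not $2$-closed. So we obtain an answer to Question \ref{q} with no exceptions.

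\begin{corollary}
Let $n\geq140$, let $L\leq G\leq\PGam_n(q)$, and let $H$ be any maximal subgroup of $G$ not containing $L$. The planar algebra of $H<G$ is generated by its $2$-boxes if and only if $G$ is $2$-closed on $G/H$.
\end{corollary}

The condition is mild, since $2$-closure rarely changes the socle of an almost simple primitive group that is not $2$-transitive \cite{LPS88}. In case (a) our proof shows directly that $G^{(2)}\leq\Aut(L)$. In that case the $2$-boxes therefore generate $\sP^G_\bullet$ whenever $G$ is the full normalizer of $L$ in $\Sym(X)$.

Cases (a) and (b) hold for all $n\geq3$ and do not use the classification of finite simple groups. They cover the actions on subspaces, flags, direct sum decompositions, quadrics, Hermitian varieties and subgeometries. The action on lines is the $q$-analogue of Jones's example. Case (c) uses Hering's classification of transitive linear groups.

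We do not treat $n=2$. We also leave open the stabilizers that are transitive on points when $n<140$ or when $G$ contains a duality. Some restriction is needed there, because $\PSL_3(2)$ and $\PSL_4(2)$ act $2$-transitively on eight points.

The proof of (a) and (b) never examines the orbitals of $X$. We show that, whatever $H$ is, the $2$-boxes generate one fixed $4$-box $\cR$, supported on the module of functions on projective space. The points and hyperplanes can be recovered from the two extreme eigenspaces of $\cR$. This reduces the problem to the incidence graph of points and hyperplanes, which is treated in the Appendix. The remaining actions in (c), on symplectic forms and on extension fields, are handled by a local argument.

\section{Preliminary}
\subsection{Planar algebras and magic unitaries}
The space $\sP^G_k$ consists of the $G$-invariant functions on $X^k$; see \cite{Jon99,Ren19}. A \emph{magic unitary} is a square matrix of projections whose rows and columns sum to $1$. Let $u=(u_{xa})_{x,a\in X}$ be the universal magic unitary commuting with $\End_G(\bR^X)$. Its entries generate a Hopf $*$-algebra $\cO$ inside a $C^*$-algebra, and $u_{xa}u_{yb}=0$ unless $(x,y)$ and $(a,b)$ lie in the same orbital. The planar algebra generated by $\sP^G_2$ consists of the tensors fixed by the tensor powers of $u$ \cite{Ban05}. Hence it equals $\sP^{G^{(2)}}_\bullet$ when $\cO$ is commutative.

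A matrix $v$ over a $C^*$-algebra is \emph{orthogonal} if it is unitary and its entries are self-adjoint. Given such matrices $v^1,\dots,v^k$ on real Euclidean spaces, a tensor is \emph{invariant} if $v^1\otimes\dots\otimes v^k$ fixes it. A subspace is \emph{invariant} if its orthogonal projection is an intertwiner. The inner product is invariant, and invariant tensors are closed under tensor products, cyclic rotation and contraction of adjacent legs carrying the same matrix. We identify an operator $T$ on a tensor square with the form $\ip{T(w_1\otimes w_2)}{w_4\otimes w_3}$, and write
\[
\rho T(w_1,w_2,w_3,w_4)=T(w_2,w_3,w_4,w_1).
\]
The symbol $\equiv$ means equality modulo the span of the two noncrossing pairings.

We say that $z$ \emph{separates} $x$ and $x'$ if $(z,x)$ and $(z,x')$ lie in different orbitals. The first two parts of the next lemma are tools of Schmidt \cite[\S3]{Sch20}.

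\begin{lemma}\label{sep}
For $a,b\in X$ and $x\neq x'$, put $F(y)=u_{xa}u_{yb}u_{x'a}$.
\begin{enumerate}[\rm(1)]
\item If $F=0$ for all $x\ne x'$, then the columns $a$ and $b$ commute.
\item If $z$ separates $x$ and $x'$, then $F$ sums to zero over each orbit of $G_z$.
\item If $c$ is separated from every other element of $X$ by some element of $Y\subset X$, then column $c$ lies in the algebra generated by the columns in $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) we have $u_{yb}=\sum_xu_{xa}u_{yb}u_{xa}$. For an orbital $\Delta$,
\[
\sum_{y:\,(z,y)\in\Delta}u_{yb}=\sum_{c:\,(c,b)\in\Delta}u_{zc}.
\]
If $z$ separates $x$ and $x'$, then $u_{xa}u_{zc}u_{x'a}=0$ for all $c$, which gives (2). For (3), multiply these identities over $b\in Y$, taking $\Delta$ to be the orbital of $(c,b)$. The product is $u_{zc}$.
\end{proof}

\begin{lemma}\label{lines}
Let a magic unitary $u$ commute with the adjacency matrix of a graph whose edges are partitioned into cliques of size at least three, called lines. Suppose that, for $x\in\ell$ and adjacent $a,b$, the element $u_{xa}\sum_{y\in\ell}u_{yb}$ depends on $b$ only through the line $ab$. Then
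\[
t_{\ell,ab}=\sum_{x,y\in\ell}u_{xa}u_{yb}
\]
is a projection depending only on the two lines. It commutes with column $a$, and $\sum_\ell t_{\ell,ab}=1$. For adjacent $x,y$ we have $u_{xa}u_{yb}=t_{xy,ab}u_{xa}u_{yb}$, and $u_{xa}u_{yb}u_{x'a}=0$ unless $x'\in xy$.
\end{lemma}
\begin{proof}
Put $P_a=\sum_{x\in\ell}u_{xa}$. The product $P_aP_b$ does not change when $b$ moves along the line $ab$. By taking adjoints, the same holds when $a$ moves. Using a third point of the line, we can pass from $(a,b)$ to $(b,a)$. So $P_aP_b=P_bP_a$ is a projection depending only on the lines. The sum over $\ell$ is $\sum_{x\sim y}u_{xa}u_{yb}=1$.

We have $u_{xa}t_{\ell,ab}=0$ for $x\notin\ell$. So for $x\neq x'$ at most one line $\ell$ has $u_{xa}t_{\ell,ab}u_{x'a}\ne0$. These products sum to zero, so all vanish, and $t_{\ell,ab}$ commutes with column $a$. The last assertions follow by inserting $\sum_\ell t_{\ell,ab}$ between $u_{xa}$ and $u_{yb}$.
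\end{proof}

\subsection{Two simplices}
Let $N$ be the number of points and $\theta$ the number of points in a hyperplane. Put
\[
d=N-1=q\theta,\quad\gamma=\frac Nd,\quad s=q^{n/2},\quad
\kappa_0=1-\frac1d,\quad\kappa=\frac sd-\frac1s .
\]
Since $s<d<s^2$, we have $0<\kappa<\kappa_0$.

Let $W$ be the space of real functions on the points with sum zero. It is an absolutely irreducible $L$-module. Projecting the indicator functions of a point $p$ and a hyperplane $h$ to $W$ and normalizing gives unit vectors $\alpha_p$ and $\beta_h$. Each family is a regular simplex. Thus each sums to zero, and the associated rank-one projections satisfy $\sum_pP_p=\sum_hP_h=\gamma$. The inner products are
\[
g_{pp'}=\ip{\alpha_p}{\alpha_{p'}}=\gamma\delta_{pp'}-\frac1d,\qquad
c_{ph}=\ip{\alpha_p}{\beta_h}=\begin{cases}s/d,&p\in h,\\-1/s,&p\notin h,\end{cases}
\]
and they satisfy
\begin{equation}\label{quad}
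g_{pp'}^2=\kappa_0g_{pp'}+1/d,\qquad c_{ph}^2=\kappa c_{ph}+1/d .
\end{equation}
The group $\Aut(L)$ consists of the collineations and dualities. It acts orthogonally on $W$ by permuting these $2N$ vectors.

Define two commutative products $A,B\colon W\otimes W\to W$ by
\[
A(w\otimes w')=\sum_p\ip w{\alpha_p}\ip{w'}{\alpha_p}\alpha_p,\qquad
B(w\otimes w')=\sum_h\ip w{\beta_h}\ip{w'}{\beta_h}\beta_h .
\]
They are Norton products in the sense of \cite{CGS78}, and dualities exchange them. For a linear combination $M$ of $A$ and $B$, let $C_M$ be the symmetric trilinear form $\ip{M(w\otimes w')}{w''}$. By \eqref{quad},
\begin{equation}\label{gram}
AA^*=BB^*=\gamma^2\kappa_0,\qquad AB^*=BA^*=\gamma^2\kappa .
\end{equation}
The group $L$ has six orbits on ordered triples of points, so $W$ has multiplicity two in $W\otimes W$. Hence $A$ and $B$ form a basis of the $L$-equivariant products, and $W_1=A^*W+B^*W$ is the $W$-isotypic component.

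Finally, put
\[
I=A^*B+B^*A,\qquad\cR=I-\rho I .
\]
As a four-linear form,
\begin{equation}\label{AA}
A^*A=\gamma\sum_p\prod_{i=1}^4\ip{w_i}{\alpha_p}-\frac{\gamma^2}d\ip{w_1}{w_2}\ip{w_3}{w_4},
\end{equation}
and similarly for $B^*B$. Therefore
\begin{equation}\label{assoc}
M^*M-\rho(M^*M)\equiv\lambda\mu\,\cR\qquad\text{for }M=\lambda A+\mu B .
\end{equation}

\section{The generating property for linear groups}
\subsection{Reduction to a single $4$-box}
\begin{theorem}\label{red}
Let $v$ be an orthogonal matrix on $W$ for which $\cR$ is invariant. Then the entries of $v$ commute, and every character of the algebra they generate sends $v$ to $\pm g$ for some $g\in\Aut(L)$.
\end{theorem}
\begin{proof}
\emph{Step 1: the extreme eigenspaces.} Put $M_\pm=A\pm B$ and $W_\pm=M_\pm^*W$. As an operator,
\[
\rho I=\sum_{p,h}c_{ph}(P_p\otimes P_h+P_h\otimes P_p),
\qquad\text{so}\qquad -2\gamma^2/s\leq\rho I\leq2\gamma^2s/d .
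\]
Using \eqref{quad},
\[
\sum_{p,h}c_{ph}(P_p\otimes P_h)A^*w
=\gamma\sum_{p,h}\Big(c_{ph}^2\ip w{\alpha_p}-\frac{c_{ph}}d\ip w{\beta_h}\Big)\alpha_p\otimes\beta_h
=\gamma^2\Big(\kappa A^*-\frac1dB^*\Big)w .
\]
With \eqref{gram} this gives $\cR A^*=\gamma^2(\gamma B^*-\kappa A^*)$, and the same holds with $A$ and $B$ exchanged. So $\cR$ acts on $W_\pm$ as the scalar $-\gamma^2\kappa\pm\gamma^3$.

On $W_1^\perp$ we have $\cR=-\rho I$. Its spectrum there lies within
\[
\gamma^2(s/d+1/s)=\gamma^3q/s<\gamma^3
\]
of $-\gamma^2\kappa$. Thus $W_\pm$ are eigenspaces of $\cR$, and they are invariant. Define $v^\pm$ by $(v\otimes v)M_\pm^*=M_\pm^*v^\pm$. These matrices are unitary, and their entries are self-adjoint because $W_\pm$ consist of real symmetric tensors.

\emph{Step 2: the cubic forms.} Identify $W\otimes W$ with $\End(W)$. The form $\tr(XYZ)$ is a noncrossing pairing. So for any signs $\epsilon_1,\epsilon_2,\epsilon_3$, the form
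\begin{equation}\label{tri}
\tr\big((M_{\epsilon_1}^*w)(M_{\epsilon_2}^*w')(M_{\epsilon_3}^*w'')\big)
\end{equation}
is invariant for $v^{\epsilon_1}\otimes v^{\epsilon_2}\otimes v^{\epsilon_3}$. Expand it using the formula for $g_{pp'}$ and \eqref{quad}. The term with three factors $A^*$ is $\gamma^2(1-2/d)C_A$. Each term with two factors $A^*$ and one factor $B^*$ is $\gamma^2(\kappa C_A-C_B/d)$. The other terms follow by duality. Hence \eqref{tri} equals $\gamma^2k\,(C_A+\epsilon_1\epsilon_2\epsilon_3C_B)$, where
\[
k=1-\tfrac5d+3\kappa,\qquad\kappa_0+\kappa,\qquad\kappa_0-\kappa,\qquad1-\tfrac5d-3\kappa
\]
for zero, one, two and three minus signs respectively.

The first three values are positive, since $d\geq6$. Suppose the last is zero, that is, $(d-5)s=3(s^2-d)$. Then $s$ is an integer dividing $3d=3q\theta$. As $\theta$ is prime to $q$ and $s>q$, we get $s=3q$. The equation becomes $(q+1)\theta=9q+5$, which forces $q=3$ and $\theta=8$. This is impossible because $\theta\equiv1\pmod q$. So $k\neq0$ in all cases, and $M_\epsilon$ intertwines $v^{\epsilon_1}\otimes v^{\epsilon_2}$ with $v^{\epsilon\epsilon_1\epsilon_2}$.

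\emph{Step 3: comparison of $v^+$ and $v^-$.} By Step 2, the form
\[
\Sigma=M_+^*M_++M_-^*M_-=2(A^*A+B^*B)
\]
and its rotation are invariant for $v^+\otimes v^-\otimes v^-\otimes v^+$. So is $\ip{w_2}{w_3}\ip{w_4}{w_1}$. Applying \eqref{AA} to $\Sigma-\rho\Sigma$ shows that $\ip{w_1}{w_2}\ip{w_3}{w_4}$ is invariant too. Thus the identity tensor spans an invariant line for $v^+\otimes v^-$. This means that $v^+(v^-)^t=\zeta\cdot1$ for a unitary $\zeta$, so $v^+=\zeta v^-$.

Taking adjoints of entries gives $\zeta v^-_{ij}=v^-_{ij}\zeta^*$, and hence also $\zeta^*v^-_{ij}=v^-_{ij}\zeta$. Since $v^-$ has a nonzero invariant cubic form, $1$ is a linear combination of products of three of its entries. Therefore $\zeta=\zeta^*$, and $\zeta$ is central in the algebra $\mathcal C$ generated by the entries of $v^\pm$.

On the summand $\zeta=1$, the matrix $v^+$ fixes both $C_A$ and $C_B$. Then $1\oplus v^+$ preserves the pointwise product of functions on points, and also that of functions on hyperplanes. So it defines two magic unitaries, which the incidence matrix intertwines. Their entries commute by Theorem \ref{inc}. On the summand $\zeta=-1$, the matrix $v^+$ exchanges $C_A$ and $C_B$, and the same argument applies after composing with a duality. Hence $\mathcal C$ is commutative. Each character $\chi$ of $\mathcal C$ sends $v^+$ to some $g\in\Aut(L)$, which is a duality exactly when $\chi(\zeta)=-1$.

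\emph{Step 4: return to $v$.} The projections $P_p$ and $P_h$ lie in $\bR1+W_1$, and the products $P_pP_h=c_{ph}\alpha_p\beta_h^t$ span $\End(W)$. The map $X\mapsto vXv^t$ is multiplicative, so every $v_{ij}v_{kl}$ lies in $\mathcal C$. After applying $\chi$, this map agrees with $X\mapsto gXg^t$ on $W_\pm$, and hence everywhere. So
\[
\chi(v_{ij}v_{kl})=g_{ij}g_{kl}=\chi(v_{kl}v_{ij})
\]
for all $\chi$, and both assertions follow.
\end{proof}

\subsection{Stabilizers that are intransitive on points}
By \eqref{assoc}, $\cR$ is invariant as soon as some $(\lambda A+\mu B)^*W$ with $\lambda\mu\neq0$ is. We need one more source of $\cR$.

The permutation module on lines is $\bR\oplus W\oplus V_2$. Here $V_2=0$ for $n=3$. For $n\geq4$ the action has rank three, so $V_2$ is a third absolutely irreducible module. Write $w(\ell)=\sum_{p\in\ell}w(p)$ and define
\[
\Lambda(w\otimes w')(\ell)=w(\ell)w'(\ell).
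\]
Let $\Lambda=\Lambda_0+\Lambda_1+\Lambda_2$ be the corresponding decomposition, and put $W_2=\Lambda_2^*V_2$.

\begin{lemma}\label{two}
Let $n\geq4$. Then $W_2$ is irreducible, it is an isotypic component of $W\otimes W$ for $L$, and it is stable under $\Aut(L)$. If $W_2$ is invariant for an orthogonal matrix $v$, then so is $\cR$.
\end{lemma}
\begin{proof}
Let $D(w)$ be the sum of $w(p)w(p')w(p'')$ over ordered triples of distinct collinear points. Let $U$ be a random subspace of $V$ of fixed dimension, and let $\pi_j$ be the probability that it contains a given $j$-dimensional subspace. Since $w$ has sum zero, the mean of $w(U)^3$ is
\[
(\pi_1-3\pi_2+2\pi_3)\sum_pw(p)^3+(\pi_2-\pi_3)D(w).
\]
For hyperplanes this is a multiple of $C_B$, so $D$ is not a multiple of $C_A$. The ratio $(\pi_1-\pi_2)/(\pi_2-\pi_3)$ is $q$ for hyperplanes and $\theta-1\neq q$ for lines. So the cubic form for lines is proportional to neither $C_A$ nor $C_B$. Thus $\Lambda_1^*\Lambda_1=M^*M$ for some $M=\lambda A+\mu B$ with $\lambda\mu\neq0$.

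The form $\Lambda^*\Lambda$ is fixed by $\rho$, and $\Lambda_0^*\Lambda_0\equiv0$. By \eqref{assoc},
\[
\Lambda_2^*\Lambda_2-\rho(\Lambda_2^*\Lambda_2)\equiv-\lambda\mu\,\cR .
\]
As $\cR$ has different eigenvalues on $W_+$ and $W_-$, it follows that $\Lambda_2\neq0$. The last assertion follows too, because $\Lambda_2^*\Lambda_2$ is a multiple of the projection onto $W_2$.

The group $L$ has seven orbits on triples (point, point, line) and six on triples of points. So $V_2$ has multiplicity one in $W\otimes W$. Dualities preserve its isomorphism class, since the permutation characters on subspaces of dimension two and of codimension two agree.
\end{proof}

The vector $A(f\otimes f)$ is proportional to the projection of $f^2$ to $W$. So a nonzero $f\in W$ takes exactly two values if and only if $A(f\otimes f)\in\bR f$.

\begin{lemma}\label{exc}
Let $f\in W$ take exactly two values. Suppose that $f\otimes f$ is orthogonal to $W_2$, and that its component in $W_1$ lies in $A^*W$ or in $B^*W$. Then $f$ is proportional to some $\alpha_p$ or $\beta_h$.
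\end{lemma}
\begin{proof}
In both cases \eqref{gram} shows that $B(f\otimes f)$ is a nonzero scalar times $A(f\otimes f)$, so it lies in $\bR f$. The hypotheses are therefore preserved by dualities, and we may assume that the component lies in $A^*W$. Write $f=1_S-k/N$ after scaling, where $k=|S|$, and put $m=|S\cap\ell|$ for a random line $\ell$.

We have $\Lambda_2(f\otimes f)=0$, and $\Lambda_1(f\otimes f)$ is a multiple of $\ell\mapsto f(\ell)$. So $f(\ell)$ satisfies a quadratic equation. It is not constant, so $m$ takes exactly two values. Hence there are integers $\sigma,\pi$ with
\begin{equation}\label{mq}
m(m-1)-\sigma m+\pi=0 .
\end{equation}

Every form $C_M$ orthogonal to $C_A$ vanishes on $f^{\otimes3}$. Averaging over all permutations of the points is the orthogonal projection onto $\bR C_A$. So each $C_M$ has the same value on $f^{\otimes 3}$ as its average. It follows that the third moment of $m$ is the same as if $\ell$ were a uniformly random set of $q+1$ points. By $2$-transitivity this is true of the first two moments as well. Take the mean of \eqref{mq}, and then of its product with $q+1-m$. We obtain
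\[
\frac{(q+1)qk(k-1)}{N(N-1)}-\sigma\frac{(q+1)k}N+\pi=0,\qquad
\frac{q(q-1)k(k-1)}{(N-1)(N-2)}-\sigma\frac{qk}{N-1}+\pi=0 .
\]
The solution is
\[
\sigma=\frac{2q(k-1)}{N-2},\qquad\pi=\frac{q(q+1)k(k-1)}{(N-1)(N-2)} .
\]
Since $N-2$ is prime to $q$, we get $k\in\{1,N/2,N-1\}$. If $k=N/2$, then $\pi=(q+1)N/(4\theta)$. As $N=q\theta+1$, this forces $\theta\mid q+1$, so $n=3$. But then $N$ is odd. Hence $S$ is a point or the complement of a point.
\end{proof}

\begin{proposition}\label{intr}
The Main Theorem holds in cases {\rm(a)} and {\rm(b)}. In case {\rm(a)}, $G^{(2)}\leq\Aut(L)$.
\end{proposition}
\begin{proof}
We first choose a nonzero $H$-fixed vector $f\in W$. Suppose $G\leq\PGam_n(q)$. We take $f=1_S-|S|/N$, where $S$ is a nonempty proper $H$-stable set that is not a point, a hyperplane or the complement of one. In case (a) any orbit of $H$ will do, since $H$ is maximal. In case (b) some union of parts will do, since the points cannot be partitioned into three sets of the excluded kinds.

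If $G$ contains a duality, then so does $H$, because $L$ is transitive on $X$. We take $f$ to be an eigenvector for $H$ among the vectors fixed by $H\cap\PGam_n(q)$. If necessary we multiply the action of the dualities on $W$ by $-1$, so that $H$ fixes $f$. This does not change the action on $W\otimes W$. No duality fixes a line $\bR\alpha_p$ or $\bR\beta_h$. So in all cases $f$ is proportional to no $\alpha_p$ and no $\beta_h$.

Define $\iota\colon W\to\bR^X$ by $\iota(w)(gH)=\ip{gf}w$. This is a nonzero multiple of a $G$-equivariant isometry. Every $G$-submodule of $\bR^X$ is invariant for $u$, so $u\iota=\iota v$ for an orthogonal matrix $v$. Pointwise multiplication gives an intertwiner
\[
\Phi\colon W\otimes W\to\bR^X,\qquad\Phi(w\otimes w')=\iota(w)\iota(w').
\]
The range of $\Phi^*$ is $U=\operatorname{span}\{gf\otimes gf:g\in G\}$, and $\Phi$ is injective on $U$. Each $G$-submodule $U'\subset U$ equals $U\cap\Phi^{-1}(\Phi U')$, and is therefore invariant for $v\otimes v$.

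Put $U_1=U\cap W_1$. There are two cases.
\begin{enumerate}
\item \textbf{General case:} $U_1$ is contained in neither $A^*W$ nor $B^*W$. Then either $U_1=(\lambda A+\mu B)^*W$ with $\lambda\mu\ne0$, or $U_1=W_1$ contains the $G$-submodule $(A+B)^*W$. By \eqref{assoc}, $\cR$ is invariant.
\item \textbf{Degenerate case:} $U_1$ is contained in one of them. Then $f$ takes two values. This holds by construction if $G\leq\PGam_n(q)$. Otherwise $U_1$ is stable under a duality, so $U_1=0$ and $A(f\otimes f)=0$. By Lemma \ref{exc}, $f\otimes f$ is not orthogonal to $W_2$. So $n\geq4$ and $W_2\subset U$. By Lemma \ref{two}, $\cR$ is invariant.
\end{enumerate}
By Theorem \ref{red}, the entries of $v$ commute.

Every $G$-equivariant map $W\to\bR^X$ is $\iota$ followed by an element of $\End_G(\bR^X)$, so it intertwines $v$ and $u$. The images of these maps generate $\bR^X$ as a unital algebra. In case (a) this follows from primitivity. In case (b), the maps defined by the parts of the partition already distinguish all elements of $X$. So the entries of $v$ generate $\cO$, and $\cO$ is commutative.

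By Theorem \ref{red}, $v$ embeds $G^{(2)}$ in $\{\pm1\}\times\Aut(L)$. In case (a) the group $G^{(2)}$ is primitive and nonabelian, so it has trivial centre and does not contain $-1$. Hence it embeds in $\Aut(L)$.
\end{proof}

\subsection{Stabilizers that are transitive on points}
From now on $n\geq140$ and $G\leq\PGam_n(q)$. We consider two kinds of action. In the \emph{symplectic case}, $X$ is an orbit of nondegenerate alternating forms on $V$, taken up to scalars. In the \emph{field case}, $X$ is the set of subfields of $\End(V)$ that extend $\bF_q$ with a given prime degree $r$, and $n=mr$.

In the field case, put $E=\bF_{q^r}$ and let $\sigma$ generate its Galois group over $\bF_q$. For an operator $T$ on $V\otimes E$, write $T_i=\sigma^iT\sigma^{-i}$. An element of $X$ amounts to a decomposition $V\otimes E=\bigoplus_{i\bmod r}\sigma^iM$. We represent it by the projection $\pi$ onto $M$ along the other summands. The other representatives are the $\pi_i$.

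When $m$ is small, a count in the spirit of \cite{Bab81,LS99} suffices.

\begin{lemma}\label{small}
In the field case with $m\leq6$, the algebra $\cO$ is commutative.
\end{lemma}
\begin{proof}
We have $|H|\leq q^{7n}$. Let $h$ be a semilinear map representing a nontrivial element of $H$, and let $Z$ be the set of linear maps commuting with $h$. We claim that $|Z|\leq q^{5n^2/6}$.

If $h$ is not linear, then $Z\cap\lambda Z=0$ for some $\lambda\in\bF_q^\times$, so $|Z|\leq q^{n^2/2}$. If $h$ is linear, then it permutes the summands $\sigma^iM$ cyclically, or acts on them by distinct scalars, or is nonscalar on each. So its eigenspaces over the algebraic closure have dimension at most $\max(m,n-r)\leq5n/6$. By the Jordan form, $\dim Z\leq5n^2/6$.

Since $|\mathrm{SL}_n(q)|\geq q^{n^2-n-1}$, each nontrivial element of $H$ has at least
\[
c=q^{n^2/6-n-2}>q^{21n}\geq|H|^3
\]
conjugates in $G$. If $z=gH$ fails to separate $x\neq x'$, then $ghg^{-1}x=x'$ for some $1\neq h\in H$. For random $g$ this has probability at most $|H|^2/c<1/|H|$.

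The function $F$ of Lemma \ref{sep} is supported on one orbit of $G_x$, which has at most $|H|$ elements. Given $y$ in this orbit, some $z$ therefore separates $x$ from $x'$, and $y$ from all other elements of the orbit. So $F(y)=0$, and all columns commute.
\end{proof}

\begin{proposition}\label{trans}
In the symplectic case, and in the field case with $m\geq7$, the algebra $\cO$ is commutative.
\end{proposition}
\begin{proof}
\emph{Step 1: a graph with lines.} In the symplectic case, represent an element of $X$ by an invertible alternating matrix $x$, and regard $\omega_x=x^{-1}$ as a form on $V^*$. Call $\nu=\phi\wedge\psi\ne0$ \emph{admissible} if $\omega_x(\phi,\psi)=0$. Then $x+\nu$ is the image of $x$ under a transvection, and
\begin{equation}\label{inv}
(x+\nu)^{-1}=x^{-1}-x^{-1}\nu x^{-1}.
\end{equation}
Let $\Gamma$ be the graph joining $x$ to each $x+\nu$. Its edges are partitioned into the lines $\{x+c\nu:c\in\bF_q\}$.

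In the field case, let $j\not\equiv0\pmod r$. Call $\nu=\sigma^jt\otimes\phi\neq0$ \emph{admissible of degree $j$} if $t\in M$, $\phi=\phi\pi$ and $\phi(t)=0$. All products $\nu_i\nu_k$ vanish. So $g=1+\sum_i\nu_i$ lies in $\mathrm{SL}(V)$, commutes with $\nu$, and satisfies
\begin{equation}\label{move}
g\pi g^{-1}=\pi+\nu-\nu_{-j}.
\end{equation}
Let $\Gamma_j$ join $\pi$ to these elements, and put $\Gamma=\bigcup_j\Gamma_j$. The edges of $\Gamma_j$ are partitioned into lines, obtained by replacing $\nu$ with $c\nu$ for $c\in E$.

All these graphs are preserved by $G$. The graph $\Gamma$ is connected, since the unipotent elements just used generate a transitive group in the primitive actions to which we apply the proposition; more simply, we may and do assume that $G$ is primitive, as it is in case (c).

Distinct representatives of one element of $X$ differ by a matrix of rank at least $14$. Suppose $z,y\in X$ have representatives whose difference has rank at most $6$. Then each representative determines the other, and we call this rank the \emph{rank distance}. Adjacent elements have rank distance $2$. For such a pair define elements of $\bF_q$ as follows. In the symplectic case, put $\tau(z,y)=\sum_{i<k}(z^{-1})_{ik}y_{ik}$. In the field case, with $\Tr$ the trace of $E$ over $\bF_q$, put
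\[
\tau_i(z,y)=\begin{cases}\tr(\pi^z_i\pi^y),&r=2,\\ \Tr\big(\tr(\pi^z_i\pi^y)\big),&r>2.\end{cases}
\]
The orbital of $(z,y)$ determines the rank distance, and determines $\tau$ and each $\tau_i$ up to an automorphism of $\bF_q$.

\emph{Step 2: adjacent columns commute if lines have at least three elements.} This covers everything except the symplectic case with $q=2$. We work with $\Gamma$ in the symplectic case and with one $\Gamma_j$ in the field case. On the arcs of this graph, consider the operator sending $(x,y)$ to the sum of the arcs $(x,y')$ with $y,y'$ at rank distance at most $2$. It is an intertwiner. For fixed $x$ its entries depend only on the lines $xy$ and $xy'$, so they form a matrix $C$ indexed by the lines through $x$. We claim that $C$ is invertible.

In the symplectic case these lines correspond to the isotropic $2$-spaces of $\omega_x$, and $C=JJ^t-q$, where $J$ is their incidence matrix with $1$-spaces. The collinearity graph of the symplectic polar space has least eigenvalue $-1-q^{n/2-1}$. So the least eigenvalue of $J^tJ$ is
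\[
\frac{q^{n-2}-1}{q-1}-1-q^{n/2-1}>q .
\]
In the field case the lines correspond to incident point-hyperplane pairs of $M$, and $C=JJ^t-1$, where $J$ is the incidence matrix of these pairs with their members. With $Q=q^r$ and $k=(Q^{m-1}-1)/(Q-1)$, the eigenvalues of $J^tJ$ are $0$, $2k$ and $k\pm Q^{(m-2)/2}$. None equals $1$. This proves the claim.

The range of our operator is therefore the space of functions of $x$ and the line $xy$. Its invariance is the hypothesis of Lemma \ref{lines}. Hence, for adjacent columns, $F(y)=0$ unless $x,x',y$ are distinct elements of one line. Write this line as $\{y_c\}$, using an admissible $\nu$ at $y=y_0$, with $x=y_{c_1}$ and $x'=y_{c_2}$. We choose a neighbour $z$ of $y$ as follows.

In the symplectic case let $z=y+\phi'\wedge\psi'$, where the pairing of $\langle\phi',\psi'\rangle$ with $\langle\phi,\psi\rangle$ has determinant $w\neq0$. By \eqref{inv}, $\tau(z,y_c)=\tau(y,y)\pm cw$, and $\tau(y,y)$ lies in the prime field. In the field case let $z$ be given by an admissible $\sigma^{-j}t'\otimes\phi'$ with $w=\phi(t')\sigma^j(\phi'(t))\neq0$. By \eqref{move}, $\tau_j(z,y_c)=\Tr(cw)$.

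In both cases $w$ can be any nonzero scalar, and $z$ has rank distance $4$ from $y_c$ for $c\neq0$. Choose $w$ so that the term linear in $c$ equals $1$ at $c_1$ but not at $c_2$. Then $z$ separates $x$ from $x'$, and $y$ from the rest of the line. By Lemma \ref{sep}, $F(y)=0$.

\emph{Step 3: adjacent columns commute in the symplectic case with $q=2$.} Identify a form of rank $2$ with its support, a $2$-space in $V^*$. The function $F$ is supported on the common neighbours of $x$ and $x'$. For such a neighbour $y$, write $x=y+\ell$ and $x'=y+\ell'$. Let $z=y+\ell''$, where $\ell''$ is isotropic for $\omega_y$ and meets neither $\ell$ nor $\ell'$. By \eqref{inv}, $\omega_z$ is nondegenerate on the support of $z-x$ exactly when $\omega_y$ pairs $\ell''$ perfectly with $\ell$. So $z$ separates $x$ and $x'$ if $\ell''$ pairs perfectly with exactly one of $\ell,\ell'$.

Suppose $x-x'$ has rank $4$. All common neighbours differ from $y$ by forms supported in $\ell+\ell'$. Choose $\ell''$ meeting $\ell+\ell'$ trivially, orthogonal to $\ell'$, and perfectly paired with $\ell$. Then $y$ is the only common neighbour adjacent to $z$, so $F(y)=0$.

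Now suppose $x'=x+\ell_0$ is adjacent to $x$. The common neighbours are the forms $x+\phi\wedge\chi$ with $0\neq\phi\in\ell_0$ and $\chi\in\phi^\perp\setminus\ell_0$. Fix $\phi$ and write $\ell_0=\langle\phi,\psi\rangle$. Let $\chi,\chi'\in\phi^\perp\setminus\ell_0$ be such that $\eta=\chi+\chi'$ has $\omega_x(\psi,\eta)=1$. Put $y=x+\phi\wedge\chi$, and note that $\omega_y=\omega_x$ on $\phi^\perp$. Choose $\xi$ with $\omega_y(\phi,\xi)=1$ and $\omega_y(\eta,\xi)=0$, and let $\ell''=\langle\eta,\xi\rangle$. The determinants of its pairings with $\ell=\langle\phi,\chi\rangle$ and $\ell'=\langle\phi,\chi+\psi\rangle$ differ by $1$. The common neighbours adjacent to $z=x+\phi\wedge\chi+\eta\wedge\xi$ are exactly $y$ and $x+\phi\wedge\chi'$. So $F$ takes opposite values on these two. Consequently
\[
F(x+\phi\wedge\chi)=\pm F_\phi,
\]
with the plus sign exactly when $\chi\perp\ell_0$.

Finally take $z=x+\ell''$, where $\ell''$ is isotropic for $\omega_x$ and $\ell''\cap\ell_0=0$. Rank distance shows that $z$ separates $x$ and $x'$. If $\ell''\perp\ell_0$, Lemma \ref{sep} gives $3(F_\phi+F_\psi+F_{\phi+\psi})=0$. If $\ell''$ is orthogonal to $\phi$ but not to $\psi$, it gives $-F_\phi+F_\psi+F_{\phi+\psi}=0$. Hence $F_\phi=0$ for each $\phi$, and $F=0$.

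\emph{Step 4: all columns commute.} Let $x\sim y$, and let $z,z'$ be neighbours of $y$ that are separated neither by $x$ nor by any neighbour of $x$. We claim that $z=z'$.

On a line through $x$, the functions $\tau(z,\cdot)$ and $\tau(z',\cdot)$ are $\bF_q$-affine. They have the same level sets for the values $0$ and $1$, so their linear parts agree. The same holds for each $\tau_i$.

In the symplectic case, the form $z^{-1}-z'^{-1}$ therefore vanishes on all pairs orthogonal for $\omega_x$. So it is a multiple of $\omega_x$. Its rank is at most $4$, so it is zero.

In the field case let $\pi$ represent $x$, and put $D=\pi^z-\pi^{z'}$. For $\nu$ admissible of degree $j$, the difference of the linear parts is $\Tr(c\tr(D_i\nu))$ if $r=2$, and $\Tr(c\tr((D_i-D_{i+j})\nu))$ if $r>2$. Let $T$ be any $D_i$ if $r=2$, and any $D_i-D_k$ if $r>2$. Then $\tr(T\nu)=0$ for all admissible $\nu$. So the $\sigma^j$-semilinear map $t\mapsto\pi T\sigma^jt$ sends each $t\in M$ into $Et$, and is therefore zero. Conjugating by $\sigma$, we see that $T$ is block diagonal for the decomposition $x$.

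By \eqref{move}, the diagonal blocks of $T$ for the decomposition $y$ vanish. Write $y=(1+S)x$ as in Step 1, where $S^2=0$ and $S$ shifts the summands by some $j\neq0$. Then $(1-S)T(1+S)$ has zero diagonal blocks for $x$. This gives $T=0$ if $r>2$. If $r=2$ it gives $T=STS$, and again $T=0$. For $r>2$ we have $\pi^z=(\pi^z-\pi^z_1)(\pi^z-\pi^z_2)$, so $z=z'$ in both cases. This proves the claim.

Fix a column $a$. Suppose it commutes with the columns of $x$ and of all its neighbours. By the claim and Lemma \ref{sep}(3), the same holds with $x$ replaced by any neighbour $y$. It holds for $x=a$ by Steps 2 and 3. Since $G$ is primitive, $\Gamma$ is connected, so all columns commute.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Proposition \ref{intr}, it remains to treat case (c) when $H$ is transitive on points. The preimage $\widehat H$ of $H$ in $\mathrm{\Gamma L}(V)$ is then transitive on nonzero vectors. We use Hering's theorem \cite[Appendix 1]{Lie87}. Since $|V|>59^2$, it gives a field $k$ of additive endomorphisms of $V$, normalized by $\widehat H$, with the following property. Either $\dim_kV=1$, or $\widehat H$ has a normal subgroup $\mathrm{SL}_a(k)$, $\mathrm{Sp}_{2a}(k)$ or $G_2(k)'$ acting naturally on $V$.

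In the second case this subgroup is perfect, hence $\bF_q$-linear, and its commutant $k$ contains $\bF_q$. In the first case, $\widehat H\cap k^\times\cap\mathrm{GL}(V)$ has index at most $(\log_2|V|)^2$ in $\widehat H$. It is too large to lie in a proper subfield of $k$, so again $\bF_q\subset k$.

If $k\neq\bF_q$, then $H$ normalizes an extension of $\bF_q$ of prime degree. If $k=\bF_q$, then $H$ preserves a symplectic form up to scalars, because $L\not\leq H$ and $n\neq6$. Since $H$ is maximal, we are in the field case or the symplectic case, with $G$ primitive. Lemma \ref{small} and Proposition \ref{trans} finish the proof.
\end{proof}

\section{Appendix}
We prove the statement used in Theorem \ref{red}. The proof depends only on Lemma \ref{lines}. For the Fano plane the result is in \cite{Sch20}.

\begin{theorem}\label{inc}
Let $u$ and $\hat u$ be magic unitaries on the points and on the hyperplanes, intertwined by the incidence matrix. Then their entries commute.
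\end{theorem}
\begin{proof}
We may assume that the pair is universal. In this proof $\cO$ denotes the Hopf $*$-algebra it generates. The relations are
\begin{equation}\label{rel}
\sum_{x\in h}u_{xa}=\sum_{k\ni a}\hat u_{hk},\qquad
\sum_{a\in k}u_{xa}=\sum_{h\ni x}\hat u_{hk}.
\end{equation}
They imply that $u_{xa}\hat u_{hk}=0$ when exactly one of $x\in h$ and $a\in k$ holds.

\emph{Step 1: lines.} For $x\in h$ and $a\neq b$,
\[
u_{xa}\sum_{y\in h}u_{yb}=u_{xa}\sum_{k\supset ab}\hat u_{hk}.
\]
Away from $x$, the indicator function of a line through $x$ is a linear combination of those of the hyperplanes through $x$. So Lemma \ref{lines} applies to the complete graph on the points. It also applies to the transpose of $u$, and gives the same projections $t_{\ell,\ell'}$, as one sees by averaging their definition over $a\neq b$ in $\ell'$. Hence $(t_{\ell,\ell'})$ is a magic unitary.

\emph{Step 2: a dichotomy.} Fix points $x,a$ and a hyperplane $k\not\ni a$. Put $P=u_{xa}$ and $r_h=\hat u_{hk}$. Identify the hyperplanes missing $x$ with the functionals $\phi_h$ that equal $1$ on a chosen vector of $x$. Fix one of them, $\phi_0$, and a nontrivial additive character $\psi$ of $\bF_q$. For $\xi\in V/x$ put
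\[
r(\xi)=\sum_{h\not\ni x}\psi\big((\phi_h-\phi_0)(\xi)\big)r_h,\qquad T(\xi)=Pr(\xi)P .
\]
Then $r(\xi)r(\eta)=r(\xi+\eta)$, $T(\xi)^*=T(-\xi)$ and $T(0)=P$.

By \eqref{rel}, $\sum_{y\in h,\,b\in k}u_{yb}$ equals $q^{n-2}r_h$ plus a constant. So by Lemma \ref{lines}, for $x'\neq x$ the element $Pr_hu_{x'a}$ depends only on the point $h\cap xx'$. Hence $Pr(\xi)u_{x'a}=0$ unless $\xi$ lies in the image of $x'$ in $V/x$. Inserting $\sum_{x'}u_{x'a}$ gives
\[
T(\xi+\eta)=T(\xi)T(\eta)\qquad\text{for linearly independent }\xi,\eta .
\]
Since $\dim V/x\geq2$, all the $T(\xi)$ commute. Moreover $T(\xi)T(\eta)T(\eta)^*=T(\xi)$ for independent $\xi,\eta$. It follows that $T(\xi)T(\xi)^*$ is the same projection $e_{xa}\leq P$ for all $\xi\neq0$. As $r(\xi)$ is a contraction, we get $r(\xi)e_{xa}=T(\xi)=e_{xa}r(\xi)$ for $\xi\ne0$. By Fourier inversion, $e_{xa}$ commutes with every $r_h$, and
\begin{equation}\label{dich}
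Pr_hP=e_{xa}r_h+q^{1-n}(P-e_{xa})\qquad(x\notin h).
\end{equation}

\emph{Step 3: a central projection.} Let $y\neq x$ and $Y=\sum_{b\in k}Pu_{yb}P$. By \eqref{rel} and \eqref{dich}, $Y$ is the sum of a subprojection of $e_{xa}$ and $(P-e_{xa})/q$. The projections $t_{xy,ab}$ for $b\in k$ are orthogonal, so
\[
Pu_{yb}P=Yt_{xy,ab}=t_{xy,ab}Y .
\]
Thus $(P-e_{xa})t_{xy,ab}$ is the spectral projection of $Pu_{yb}P$ for the value $1/q$. Summing over the lines through $x$ expresses $P-e_{xa}$ in terms of the columns $a$ and $b$ alone. Any two hyperplanes meet, so $e_{xa}$ does not depend on $k$.

Also $e_{xa}u_{yb}e_{xa}$ is a projection, so $e_{xa}$ commutes with $u_{yb}$. Hence $e_{xa}$ is central. Put $e_a=\sum_xe_{xa}$. Column $a$ is central in $e_a\cO$, while
\begin{equation}\label{unb}
(1-e_a)u_{xa}u_{yb}u_{xa}=q^{-1}(1-e_a)u_{xa}t_{xy,ab}\qquad(x\neq y,\ a\neq b).
\end{equation}
After multiplication by $e_b$ the left side is a projection, so both sides vanish. Summing gives $e_b(1-e_a)=0$. So $e=e_a$ is independent of $a$, and $e\cO$ is commutative. By \eqref{unb}, every character of $\cO$ kills $1-e$. Thus $e\cO$ is the algebra of functions on $\PGam_n(q)$. We must show that $e=1$.

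\emph{Step 4: an upper bound for the index.} A Hopf algebra with a nonzero finite-dimensional ideal is finite-dimensional \cite{Swe69}. So $\cO$ is finite-dimensional, and its Haar state $\tau$ is the normalized regular trace. By the Nichols--Zoeller theorem \cite{NZ89}, applied to the dual of $\cO$, the number $j=\dim\cO/\dim e\cO=1/\tau(e)$ is an integer.

Let $R$ be the indicator function of the quadruples $(a,b,a,b)$ with $a\neq b$. Let $Y_1$ be that of the quadruples $(a,b,a,b')$ with $b,b'\neq a$ and $ab=ab'$. The entry of $u^{\otimes4}Y_1$ at $(x,y,x',y')$ vanishes if $x=y$ or $x'=y'$. Otherwise, by Step 1, it is
\[
\sum_{\ell}\sum_{a\in\ell}u_{xa}t_{xy,\ell}\,u_{x'a}t_{x'y',\ell}=Y_1(x,y,x',y').
\]
So $Y_1$ and its rotation $Y_2$ are invariant.

The operator $\mathsf E=(\mathrm{id}\otimes\tau)(u^{\otimes4})$ is the orthogonal projection onto the invariant tensors. Using \eqref{unb} for the first equality,
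\[
N(N-1)\Big(\frac1j+\frac{1-1/j}q\Big)=\ip{\mathsf ER}R
\geq\frac{\ip R{Y_1+Y_2}^2}{\|Y_1+Y_2\|^2}=N(N-1)\frac2{q+1}.
\]
Hence $j\leq q+1$.

\emph{Step 5: a congruence for the index.} Let $\mathcal B$ be the algebra generated by column $a$ of $u$ and column $k$ of $\hat u$, where $a\notin k$. It is a coideal subalgebra containing $e$. A finite-dimensional Hopf algebra is free over its one-sided coideal subalgebras \cite[Theorem 6.1]{Skr07}, so $\dim\mathcal B=j\dim e\mathcal B$. The algebra $e\mathcal B$ consists of the functions on nonincident point-hyperplane pairs, so its dimension is $Nq^{n-1}$.

For $x\notin h$, \eqref{dich} shows that $q^{(n-1)/2}(1-e)r_hu_{xa}$ is a partial isometry from $(1-e)u_{xa}$ into $(1-e)r_h$. Both projections have trace $(1-1/j)/N$, so they are equivalent in $\mathcal B$. Any two points are missed by a common hyperplane. So $1-e$ is a sum of $N$ equivalent projections of $\mathcal B$, and $N^2$ divides
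\[
\dim(1-e)\mathcal B=(j-1)Nq^{n-1}.
\]
Thus $N\mid j-1$. Since $j\leq q+1<N$, we conclude that $j=1$ and $e=1$.
\end{proof}

\end{document}
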